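\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Large-data solutions of the evolutionary Navier-Stokes equations in long pipes under the classical do-nothing condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the three-dimensional Navier-Stokes equations in a distorted pipe whose straight outlet is cut at length $L$, with the classical do-nothing condition on the cut. This condition gives no energy estimate, and solutions were known to exist only for small data or short times. We prove that, for an inflow, a force and an initial velocity of any size, a Leray-Hopf solution exists up to a time proportional to $L$. If the Reynolds number of the fully developed flow in the outlet is below an explicit threshold, the solution exists for all times once $L$ is large. We also prove that the truncation error is exponentially small in $L$, at every Reynolds number, as long as the flow in the uncut pipe is regular. This holds for the solutions we construct, and for all weak solutions under the directional and dynamic outflow conditions that satisfy the energy inequality.
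\end{abstract}

\section{Introduction and presentation of the problem}

To compute a viscous flow through a pipe, one cuts the outlet at some distance from the region of interest and imposes a boundary condition on the cut. The usual choice is the \emph{do-nothing} condition \cite{HRT}. This raises two questions. Does the truncated problem have a solution? Is that solution close to the flow in the uncut pipe? We address both for time-dependent, three-dimensional flows with large data.

\begin{definition}\label{dom}
A domain $\Omega\subset\R^3$ with $C^\infty$ boundary is \textbf{admissible} if, in suitable coordinates $x=(x',x_3)$, it contains a cylinder $\CC:=\Theta\times(0,\infty)$ such that:
\begin{itemize}
\item[(1)] $\Theta\subset\R^2$ is a smooth, bounded, simply connected domain, and $\partial\Theta\times(0,\infty)\subset\partial\Omega$;
\item[(2)] $\Omega\setminus\CC$ is bounded.
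\end{itemize}
For $L>0$ we put $\Omega^L:=\Omega\setminus(\Theta\times[L,\infty))$ and $\Gamma_L:=\Theta\times\{L\}$.
\end{definition}

The part $\Omega\setminus\CC$ has arbitrary shape and contains the inlet. Conditions on $x_3$ will always refer to points of $\CC$.

Let $\nu>0$. A \emph{reference flow} is a field $W=\nabla\times\Psi$, where $\Psi$ is smooth and bounded with all its derivatives on $\overline\Omega\times[-1,\infty)$. In $\CC$ we require $\Psi=(\Psi_1,\Psi_2,0)(x',t)$, and that $W=U(x',t)e_3$ be a fully developed flow:
\begin{equation}\label{wom}
\partial_tU-\nu\Delta_{x'}U=G(t)\ \text{ in }\Theta,\qquad U=0\ \text{ on }\partial\Theta .
\end{equation}
This includes Poiseuille and Womersley flows of any flux. The inflow datum is the trace of $W$ on $\partial\Omega$. We also fix a force $f$ and a solenoidal field $w_0\in H^1_0(\Omega)^3$, both vanishing in $\CC$, with $\sup_{k\ge0}\|f\|_{L^2(\Omega\times(k,k+1))}<\infty$. By \emph{the data} we mean $\Omega,\nu,\Psi,f,w_0$. None of them is assumed small. The problem is
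\begin{equation}\label{ns}
\left\{\begin{aligned}
&\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla P=f,\quad\nabla\cdot u=0&&\text{in }\Omega^L\times(0,T),\\
&u=W&&\text{on }(\partial\Omega^L\setminus\Gamma_L)\times(0,T),\\
&\nu\,\partial_nu-Pn=0&&\text{on }\Gamma_L\times(0,T),\\
&u(\cdot,0)=W(\cdot,0)+w_0&&\text{in }\Omega^L .
\end{aligned}\right.
\end{equation}

The difficulty is that the energy balance for $w=u-W$ contains the term
\[
\frac12\int_{\Gamma_L}(u\cdot n)|w|^2,
\]
which is cubic and has the wrong sign wherever fluid re-enters. Heywood, Rannacher and Turek \cite{HRT} pointed out this obstruction. Existence has been proved for small data or on a short time interval \cite{HRT,KS}; see \cite{LH} for an account of the open problem. The large-data theories change the problem. They use a variational inequality \cite{KN}, or a modified boundary condition \cite{BS}, such as the \emph{directional do-nothing} (DDN) condition \cite{BF,BM}
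\begin{equation}\label{ddn}
\nu\,\partial_nu-Pn+\tfrac12[u\cdot n]^-(u-W)=0 .
\end{equation}
Falocchi, Silvestre and Sperone \cite{FSS} add $\partial_tu$ to the left-hand side of \eqref{ddn}. They obtain weak solutions for large data and strong solutions for small data, and their paper is the starting point of this one. Truncation errors have been estimated for small stationary flows in \cite{BNS}. We know of no such estimate for large evolutionary flows.

Our main result, Theorem \ref{main}, is that \emph{the unmodified problem \eqref{ns} has a Leray-Hopf solution for data of any size whenever $L\ge C(1+T)$}. The solution is global in time for all $L\ge C$ if
\begin{equation}\label{S}
\frac{\|\nabla U\|_\infty}{2\lambda_1}+\frac{\|U^-\|_\infty}{\sqrt{\lambda_1}}<\nu ,
\end{equation}
where $\lambda_1$ is the first Dirichlet eigenvalue of $\Theta$ and $U^-:=\max\{-U,0\}$. Condition \eqref{S} concerns only the fully developed flow in the outlet. It places no restriction on $f$, on $w_0$, or on the shape of the inflow profile. Theorem \ref{acc} then shows that the do-nothing, directional and dynamic conditions all reproduce the flow in $\Omega$ with an error of order $e^{-cL}$.

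The proof has three parts. First, suitable weak solutions in the uncut pipe are exponentially close to $Ue_3$ ahead of a front that moves at finite speed. Smallness in the energy norm cannot control the cubic boundary term in three dimensions. The second part therefore uses $\eps$-regularity up to the wall, which produces a slab where the flow is both small and regular. In the third part we glue a large weak solution in $\Omega$ to a small strong solution satisfying the do-nothing condition. Weak solutions need not be unique or depend continuously on the force, so the gluing is done for a regularized problem, with a projection that turns out to be inactive in the limit.

Several ingredients come from earlier work. Saint-Venant estimates in pipes are due to Ladyzhenskaya and Solonnikov \cite{LS}; see \cite{P} for the evolutionary Leray problem. Uniformly local energy bounds in cylinders, proved with a weight adapted to the size of the solution, are due to Zelik \cite{Z}. Exponentially weighted maximal regularity is in \cite{RF}. Cutting off a weak solution inside a regular region is an idea of Neustupa and Penel \cite{NP}, carried up to the boundary in \cite{AB}. The gluing is a form of Schwarz's method of overlapping domains.

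We do not settle existence for an arbitrary fixed $L$, nor for $T=\infty$ when \eqref{S} fails. We treat a single outlet and, unlike \cite{FSS}, an inlet without edges.

Section \ref{prel} contains the preliminary results and Section \ref{res} the main theorems. All proofs are in Section \ref{proofs}.

\section{Preliminary results}\label{prel}

\subsection{Functional setting}

Constants $C,c>0$ depend only on the data, and on Lebesgue exponents where these appear. They never depend on $L$, $T$, or the indices $a,b,j,k$ below. Without loss of generality $T$ is a positive integer. We set
\[
\Lambda:=e^{\gamma_*T},\qquad
\gamma_*:=\begin{cases}0&\text{if \eqref{S} holds},\\ 1+\|\nabla U\|_\infty+\nu^{-1}\|U\|^2_\infty&\text{otherwise}.\end{cases}
\]

Divide $\Omega$ into the cells $\Omega_0:=\Omega^1$ and $\Omega_j:=\Theta\times(j,j+1)$, $j\ge1$. Let $I_k:=(k,k+1)$ for $0\le k<T$, and $\Sigma_j:=\Theta\times(j-1,j+2)$. We write $\|\cdot\|_{q,s;jk}$ for the norm of $L^q(I_k;L^s(\Omega_j))$, and
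\[
\tn{h}:=\max_k\|h\|_{L^{3/2}(I_k;L^2)} .
\]
For fields vanishing on $\partial\Omega$, the Poincar\'e and Sobolev inequalities hold in each cell with uniform constants. Let $V$ be the space of solenoidal fields in $H^1_0(\Omega)^3$. Let $V_L$ be the space of solenoidal fields in $H^1(\Omega^L)^3$ that vanish on $\partial\Omega^L\setminus\Gamma_L$. Fields in $V$ or $V_L$ have zero flux through every cross-section.

Fix a smooth function $\xi$ on $\overline\Omega$ that vanishes in $\Omega_0$, is a nondecreasing function of $x_3$ in $\CC$, and equals $x_3$ for $x_3\ge2$. With $u=W+w$ and $P=p+G(t)(L-\xi)$, the momentum equation becomes
\begin{equation}\label{pert}
\partial_tw-\nu\Delta w+N(w)+\nabla p=f_0,\qquad N(w):=(w\cdot\nabla)w+(W\cdot\nabla)w+(w\cdot\nabla)W .
\end{equation}
Here $f_0:=f-\partial_tW+\nu\Delta W-(W\cdot\nabla)W+G\nabla\xi$ does not depend on $L$, and it vanishes for $x_3\ge2$ by \eqref{wom}. The outflow condition becomes $\nu\partial_3w-pe_3=0$.

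For a scalar $p$, let $\bar p$ be its mean over the cross-section and $p^\natural:=p-\bar p$. By the Sobolev-Poincar\'e inequality,
\begin{equation}\label{sp}
\|p^\natural\|_{L^r(\Omega_j)}\le C\|\nabla p\|_{L^s(\Omega_j)}\qquad\Big(j\ge1,\ \ 1\le r<\infty,\ \ \frac1r\ge\frac1s-\frac13\Big).
\end{equation}

\paragraph{Solenoidal cut-offs.}
Let $\zeta_j(x_3)=\zeta(x_3-j)$ be a smooth partition of unity with $\operatorname{supp}\zeta\subset(-1,1)$. Let $B_j$ be the translates of a fixed Bogovskii operator to $\Theta\times(j-1,j+1)$, see \cite[Section III.3]{Ga}. If $\varphi$ has zero mean on every cross-section, put $K\varphi:=\sum_jB_j(\zeta_j\varphi)$, so that $\nabla\cdot K\varphi=\varphi$. The operator $K$ commutes with $\partial_t$ and acts slab by slab. It maps $L^s$ to $W^{1,s}_0$ and $W_0^{1,s}$ to $W_0^{2,s}$, for $1<s<\infty$.

Let $\chi$ be a smooth function of $x_3$ that is constant on $\Omega_0$. Let $v$ be solenoidal, with zero flux and zero trace on the wall. We define
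\[
S_\chi v:=\chi v-K(\chi'v_3),\qquad S_\chi p:=\chi p-\int_1^{x_3}\chi'\bar p .
\]
Then $S_\chi v$ is solenoidal, $\nabla S_\chi p=\chi\nabla p+\chi'p^\natural e_3$, and
\begin{gather}
(\partial_t-\nu\Delta)S_\chi v+\nabla S_\chi p=\chi\big(\partial_tv-\nu\Delta v+\nabla p\big)+E_\chi(v,p),\label{comm}\\
E_\chi(v,p):=\chi'p^\natural e_3-2\nu\chi'\partial_3v-\nu\chi''v-(\partial_t-\nu\Delta)K(\chi'v_3).\notag
\end{gather}
Hence, if $(v,p)$ solves \eqref{pert} with a force $g$, then $(S_\chi v,S_\chi p)$ solves it with the force $\chi g+\FF_\chi(v,p)$, where
\begin{equation}\label{resid}
\FF_\chi(v,p):=E_\chi(v,p)+N(S_\chi v)-\chi N(v).
\end{equation}
Let $\chi_j^+$ be the translates of a fixed smooth step, equal to $0$ for $x_3\le j$ and to $1$ for $x_3\ge j+1$. Let $\chi_j^-:=1-\chi_j^+$, and write $S_j^\pm$ and $\FF_j^\pm$ for the corresponding operators. Outside $\Sigma_j$ we have $S_j^\pm v=\chi_j^\pm v$ and $\FF_j^\pm=0$.

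We shall also use the weights
\begin{equation}\label{rho}
\rho_{\mu,j}:=\exp\Big(-\mu\sqrt{1+(\xi-j)^2}\Big),\qquad0<\mu\le1 .
\end{equation}
They satisfy $|\nabla\rho|+|\nabla^2\rho|\le C\mu\rho$ and are constant on $\Omega_0$. They vary by a bounded factor over neighbouring cells. We write $\rho(i)$ for the supremum of $\rho$ on $\Omega_i$.

\subsection{The associated Stokes problems}

We rely on three published results.

\medskip\noindent
\textbf{(A) Maximal regularity} \cite{FR,RF}. Let $1<q,s<\infty$ and $g\in L^q(0,T;L^s(\Omega))$. The problem
\begin{equation}\label{stokes}
\partial_tv-\nu\Delta v+\nabla\pi=g,\quad\nabla\cdot v=0\ \text{ in }\Omega,\qquad v|_{\partial\Omega}=0,\qquad v(0)=0
\end{equation}
has exactly one solution for which
\[
[v,\pi]:=|\partial_tv|+|v|+|\nabla v|+|\nabla^2v|+|\nabla\pi|
\]
belongs to $L^q(0,T;L^s(\Omega))$. The norm of $[v,\pi]$ is at most $C$ times that of $g$, with $C$ independent of $T$. The solutions for different exponents agree.

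\medskip\noindent
\textbf{(B) Regularity at the cut} (\cite{Be}, based on \cite{MR}; see also \cite[Section 4.3]{FSS}). Consider a bounded smooth pipe with a flat end meeting the wall at a right angle. Impose the do-nothing condition on that end and the no-slip condition elsewhere. Then the weak solution of the stationary Stokes system with force $g\in L^2$ satisfies $\|v\|_{H^2}+\|\pi\|_{H^1}\le C\|g\|_{L^2}$.

\medskip\noindent
\textbf{(C) $\eps$-regularity} (\cite{CKN} in the interior and \cite{SSS} at the wall; see also \cite[Section 4]{SS} and \cite[Appendix A]{AB}). There are $\eps_0,r_0,\vartheta\in(0,1)$ and $C$, depending only on $\Theta$ and $\nu$, with the following property. Let $x\in\overline\CC$ with $x_3\ge1$, let $r\le r_0$, and put $Q_r:=(B_r(x)\cap\CC)\times(t-r^2,t)$. Let $(u,P)$ be a suitable weak solution of the unforced equations in $Q_r$, up to the no-slip wall. If
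\[
r^{-2}\int_{Q_r}\big(|u|^3+|P|^{3/2}\big)\le\eps_0,
\]
then $|u|\le C/r$ in $Q_{\vartheta r}$.

\medskip
We need (A) in a local form.

\begin{lemma}\label{cell}
For $1<q,s<\infty$ there is $\mu_0\in(0,1]$ such that the solution of \eqref{stokes} satisfies
\[
\big\|[v,\pi]\big\|_{q,s;jk}\le C\sum_{i\ge0}\ \sum_{l\le k}e^{-\mu_0(|j-i|+k-l)}\|g\|_{q,s;il}.
\]
\end{lemma}

We fix one $\mu_0$ that works for $(q,s)=(\frac32,\frac98)$, $(\frac32,\frac95)$, $(\frac32,2)$ and $(2,2)$.

Next consider the half-pipe $\RR:=\Theta\times(-\infty,L)$, with $W=Ue_3$ throughout, and the problem
\begin{equation}\label{half}
\left\{\begin{aligned}
&\partial_tz-\nu\Delta z+N(z)+\nabla\pi=h,\quad\nabla\cdot z=0\quad\text{in }\RR\times(0,T),\qquad z(0)=0,\\
&z=0\ \text{ on the wall},\qquad\nu\partial_3z-\pi e_3=0\ \text{ on }\Gamma_L .
\end{aligned}\right.
\end{equation}
Put $\|z\|_Y:=\tn{\partial_tz}+\max_k\|z\|_{L^{3/2}(I_k;H^2(\RR))}$. The trace space of this class is $B^{2/3}_{2,3/2}\subset H^{2/3}\subset L^3$. Interpolating between $H^{2/3}$ and $H^2$, we obtain
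\begin{equation}\label{emb}
\sup_t\|z(t)\|_{H^{2/3}(\RR)}+\max_k\|z\|_{L^6(I_k;H^1(\RR))}\le C\|z\|_Y .
\end{equation}

\begin{lemma}\label{right}
There is $c_0>0$ with the following property. If $\Lambda^2\delta\le c_0$ and $\tn h\le\delta$, then \eqref{half} has a solution such that
\[
\|z\|_Y+\tn{\nabla\pi}\le C\Lambda\delta,
\]
and it is the only one satisfying this bound. For integers $3\le b\le L-3$ we have $\tn{\FF_b^-(z,\pi)}\le C\Lambda\delta$. On the ball $\tn h\le\delta$, the map $h\mapsto\FF_b^-(z,\pi)$ is sequentially continuous for the weak topology of $L^{3/2}(0,T;L^2)$.
\end{lemma}

The next lemma is the usual weak-strong estimate, in the form we need.

\begin{lemma}\label{ws}
Let $D=\Omega^L$, or let $D=\Theta\times\R$ with $W=Ue_3$; in the second case disregard all mention of $\Gamma_L$. Let $g,g'\in L^1(0,T;L^2(D))$.

Let $w\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ be solenoidal, weakly continuous in $L^2$, and zero on $\partial D\setminus\Gamma_L$. Assume that $w$ solves \eqref{pert} with force $g$ when tested with solenoidal fields of $H^1_0(D)^3$ that vanish near $\Gamma_L$. Assume also that, for some $\beta\ge0$ and all $t$,
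\begin{equation}\label{ei}
\frac12\|w(t)\|^2_{L^2}+\int_0^t\Big[\nu\|\nabla w\|^2_{L^2}+\big((w\cdot\nabla)W,w\big)\Big]\le\frac12\|w(0)\|^2_{L^2}+\int_0^t(g,w)+\beta .
\end{equation}
Let $y\in W^{1,3/2}(0,T;L^2)\cap L^{3/2}(0,T;H^2\cap H^1_0)$ be solenoidal and solve \eqref{pert} with force $g+g'$ and $y(0)=w(0)$. Assume that $y$ and its pressure gradient vanish near $\Gamma_L$. Then
\[
\sup_t\|w-y\|^2_{L^2}+\int_0^T\|\nabla(w-y)\|_{L^2}^2\le C_y\big(\beta+\|g'\|^2_{L^1(0,T;L^2)}\big),
\]
where $C_y$ depends only on the data, on $T$ and on $\|y\|_{L^{3/2}(0,T;H^2)}$.
\end{lemma}

\subsection{The flow in the uncut pipe}

Let $b\ge10$ be an integer, and let $F$ be a force supported in $\Sigma_b$ with $\tn F\le1$. Let $w\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;V)$ be a weakly continuous weak solution of \eqref{pert} in $\Omega$, with force $f_0+F$ and $w(0)=w_0$.

Let $\mathcal A$ be the Dirichlet Stokes operator of $\Omega$ in $L^2$, and put $z_0:=S_2^-(e^{-\nu t\mathcal A}w_0)$. This field belongs to $H^1(0,\infty;L^2)\cap L^2(0,\infty;H^2)$, vanishes for $x_3\ge4$, and equals $w_0$ at $t=0$. By uniqueness for the linear problem,
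\begin{equation}\label{dec}
w=z_0+v^{(1)}+v^{(2)}+v^{(3)},
\end{equation}
where $(v^{(i)},p^{(i)})$ solves \eqref{stokes} with the force
\begin{align*}
g^{(1)}&=-(w\cdot\nabla)w&&\in L^{3/2}(0,T;L^{9/8}),\\
g^{(2)}&=-(W\cdot\nabla)w-(w\cdot\nabla)W&&\in L^2(0,T;L^2),\\
g^{(3)}&=f_0+F-(\partial_t-\nu\Delta)z_0&&\in L^{3/2}(0,T;L^2).
\end{align*}
The associated pressure is $p:=p^{(1)}+p^{(2)}+p^{(3)}$, up to a function of time.

\begin{definition}
The pair $(w,p)$ is a \textbf{suitable solution} with force $f_0+F$ if, for every $t\in(0,T]$ and every nonnegative $\phi\in C_c^\infty(\overline\Omega\times[0,T])$,
\begin{multline}\label{lei}
\frac12\int_\Omega\phi|w|^2(t)+\nu\int_0^t\!\!\int_\Omega\phi|\nabla w|^2\le\frac12\int_\Omega\phi(0)|w_0|^2
+\int_0^t\!\!\int_\Omega\frac{|w|^2}2\big(\partial_t\phi+\nu\Delta\phi+(w+W)\cdot\nabla\phi\big)\\
+\int_0^t\!\!\int_\Omega\Big[p\,w\cdot\nabla\phi-\phi\,(w\cdot\nabla)W\cdot w+\phi\,(f_0+F)\cdot w\Big].
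\end{multline}
\end{definition}

If $\phi$ depends only on $x_3$ and $t$, then $p$ may be replaced by $p^\natural$ in \eqref{lei}, because $w$ has zero flux. The integral of $|p^\natural||w|+|w|^3+|w|^2$ over $\Omega_j\times(0,T)$ tends to zero as $j\to\infty$. Hence \eqref{lei} extends to such $\phi$ that are merely bounded together with their derivatives.

\begin{proposition}\label{front}
There is $\mu\in(0,\mu_0/2]$, depending only on the data, such that every suitable solution satisfies
\begin{equation}\label{decay}
\sup_{t\le T}\|w(t)\|^2_{L^2(\Omega_j)}+\max_k\|\nabla w\|^2_{2,2;jk}\le C\min\Big\{1,\ \Lambda\big(e^{-\mu j}+e^{-\mu|j-b|}\big)\Big\}\qquad\forall j\ge0 .
\end{equation}
The constants do not depend on $F$.
\end{proposition}

\begin{proposition}\label{reg}
There is $\eta_0>0$ with the following property. Let $(w,p)$ be a suitable solution, and let $a$ be an integer such that
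\[
m:=\min\{a,b-a\}\ge20,\qquad\eta:=\Lambda e^{-\mu m/2}\le\eta_0 .
\]
Then $|w|\le C$ in $\Theta\times(a-4,a+5)\times(0,T)$, and
\[
\big\|[w,p]\big\|_{\frac32,\frac95;jk}\le C\eta\quad(a-4\le j\le a+4),\qquad\tn{\FF_a^\pm(w,p)}\le C\eta .
\]
\end{proposition}

\section{Main results}\label{res}

\begin{definition}
We call $u=W+w$ a \textbf{Leray-Hopf solution} of \eqref{ns} if $w\in L^\infty(0,T;L^2(\Omega^L))\cap L^2(0,T;V_L)$ is weakly continuous in $L^2$, $w(0)=w_0$,
\begin{equation}\label{weak}
\frac{d}{dt}(w,\varphi)+\nu(\nabla w,\nabla\varphi)+(N(w),\varphi)=(f_0,\varphi)\qquad\forall\varphi\in V_L,
\end{equation}
and, for every $t$, the boundary integral below converges absolutely and
\begin{equation}\label{energy}
\frac12\|w(t)\|^2_{L^2}+\int_0^t\Big[\nu\|\nabla w\|^2_{L^2}+\big((w\cdot\nabla)W,w\big)+\frac12\int_{\Gamma_L}(U+w_3)|w|^2\Big]\le\frac12\|w_0\|^2_{L^2}+\int_0^t(f_0,w).
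\end{equation}
\end{definition}

\begin{theorem}\label{main}
There are $C,c>0$, depending only on the data, such that for every $T$ and every
\[
L\ge C(1+T)
\]
problem \eqref{ns} has a Leray-Hopf solution $u=W+w$ with the following properties.
\begin{itemize}
\item[(i)] The norms $\|w(t)\|_{L^2(\Omega_j\cap\Omega^L)}$ and $\|\nabla w\|_{L^2((\Omega_j\cap\Omega^L)\times I_k)}$ are at most $C$, for all $t$, $j$ and $k$.
\item[(ii)] The solution is strong in $D_L:=\Theta\times(L/2+2,L)$. The do-nothing condition holds in the sense of traces for almost every $t$, and for every $k$
\[
\|\partial_tw\|_{L^{3/2}(I_k;L^2(D_L))}+\|w\|_{L^{3/2}(I_k;H^2(D_L))}\le Ce^{-cL}.
\]
\item[(iii)] In $\Omega^{L-6}$, the field $w$ coincides with a suitable solution in the uncut pipe with force $f_0+F$. Here $F$ is supported in $\Theta\times(L-6,L)$ and $\tn F\le Ce^{-cL}$.
\end{itemize}
If \eqref{S} holds, then $L\ge C$ suffices for every $T$. In this case there is a Leray-Hopf solution on $(0,\infty)$ satisfying (i) and (ii).
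\end{theorem}

\begin{remark}
If $\partial\Omega$ is connected, every smooth stationary inflow supported away from $\overline\CC$ is the trace of a reference flow, after shifting the origin along the outlet. Indeed, extend the inflow to a solenoidal field that equals the Poiseuille flow of the same flux far downstream. This field has a vector potential, and a change of gauge gives the potential the required form in the outlet.

For a circular outlet of radius $R$ and an outgoing Poiseuille flow of flux $\Phi$, condition \eqref{S} reads $\Phi/(\nu R)<\pi j_{0,1}^2/2\approx9.08$, where $j_{0,1}$ is the first zero of the Bessel function $J_0$. It therefore holds at any given flux if the outlet is wide enough.
\end{remark}

Property (iii) bounds the truncation error in terms of the force, with no regularity assumption. If the flow in the uncut pipe is regular, we can bound the error in the velocity itself.

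\begin{theorem}\label{acc}
Suppose that \eqref{pert} has a solution $w_\infty\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega)\cap V)$ with $w_\infty(0)=w_0$. There are $c>0$, depending only on the data, and $C_*$, depending also on $T$ and $w_\infty$, such that for $L\ge C_*$
\begin{equation}\label{err}
\sup_{t\le T}\|w-w_\infty\|^2_{L^2(\Omega^L)}+\int_0^T\|\nabla(w-w_\infty)\|^2_{L^2(\Omega^L)}\le C_*e^{-cL}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $W+w$ is a Leray-Hopf solution of \eqref{ns} satisfying Theorem \ref{main}(ii);
\item[(b)] $w\in L^\infty(0,T;L^2)\cap L^2(0,T;V_L)$ is any weakly continuous field with $w(0)=w_0$ that satisfies \eqref{weak} for all $\varphi$ vanishing near $\Gamma_L$, together with \eqref{ei} for $g=f_0$ and $\beta=0$.
\end{itemize}
\end{theorem}

\begin{remark}
Under the DDN condition \eqref{ddn}, the boundary term in the energy inequality is $\frac12\int_{\Gamma_L}[u\cdot n]^+|w|^2\ge0$. Case (b) thus covers every weak solution of that problem which satisfies the energy inequality. The same is true for the dynamic condition of \cite{FSS}, when $U$ is stationary and the initial datum on $\Gamma_L$ is $Ue_3$. The dynamic term then only adds $\frac12\|w(t)\|^2_{L^2(\Gamma_L)}$ to the left-hand side.
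\end{remark}

\section{Proofs of the results}\label{proofs}

\subsection{Proof of Lemma \ref{cell}}

Fix $j,k$ and let $\rho=\rho_{\mu,j}$. All norms in this proof are taken in $L^q(0,k+1;L^s(\Omega))$. The quantity $X:=\|e^{\mu t}\rho\,[v,\pi]\|$ is finite, since $\rho\le1$. By \eqref{comm}, the pair $e^{\mu t}(S_\rho v,S_\rho\pi)$ solves \eqref{stokes} with the force
\[
e^{\mu t}\big(\rho g+E_\rho(v,\pi)+\mu S_\rho v\big).
\]
We use \eqref{sp}, the bounds on the derivatives of $\rho$, and the local bounds for $K$. They show that the last two terms have norm at most $C\mu X$. They also show that each entry of the bracket $[\cdot,\cdot]$ of the new pair differs from $e^{\mu t}\rho$ times the corresponding entry for $(v,\pi)$ by a term of norm at most $C\mu X$. Hence (A) gives
\[
X\le C\|e^{\mu t}\rho g\|+C\mu X .
\]
For a small $\mu=\mu_0$ the last term is absorbed. Now restrict the left-hand side to $\Omega_j\times I_k$, and split $g$ over the sets $\Omega_i\times I_l$. \hfill\qed

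\subsection{Proof of Lemma \ref{right}}

By translation, no constant depends on $L$. Let $V_\RR$ be the space of solenoidal fields in $H^1(\RR)^3$ that vanish on the wall. The form $\nu(\nabla z,\nabla\varphi)$ on $V_\RR$ defines a positive self-adjoint operator in the $L^2$-closure of $V_\RR$.

Consider the stationary problem with a force $g\in L^2$. On each unit slab, the $L^2$-norm of $\pi^\natural$ is controlled by those of $\nabla z$ and $g$. Localize with $S_\chi$, using (B) near $\Gamma_L$ and the Dirichlet estimate elsewhere. Summing over the slabs gives
\[
\|z\|_{H^2(\RR)}+\|\nabla\pi\|_{L^2(\RR)}\le C\|g\|_{L^2(\RR)}.
\]
By de Simon's theorem \cite{dS}, the operator has maximal $L^{3/2}$-regularity in time.

Now drop the term $(z\cdot\nabla)z$ from \eqref{half}. The remaining linear problem is a lower-order perturbation of the Stokes problem, and
\[
\frac12\frac d{dt}\|z\|^2_{L^2}+\nu\|\nabla z\|_{L^2}^2\le\frac{\|\nabla U\|_\infty}2\|z\|^2_{L^2}+\|U^-\|_\infty\|z\|_{L^2}\|\nabla z\|_{L^2}+\|h\|_{L^2}\|z\|_{L^2}.
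\]
Here we used $\int_{\Gamma_L}|z|^2\le2\|z\|_{L^2}\|\partial_3z\|_{L^2}$. It follows that $\frac d{dt}\|z\|_{L^2}\le\gamma\|z\|_{L^2}+\|h\|_{L^2}$, with some $\gamma<0$ under \eqref{S} and with $\gamma=\gamma_*$ otherwise. In both cases
\[
\sup_t\|z\|_{L^2}\le C\Lambda\tn h .
\]
Apply maximal regularity on $(k-1,k+1)$ after a cut-off in time, with $z=0$ for $t<0$. Use $\|z\|_{H^1}\le\eps\|z\|_{H^2}+C_\eps\|z\|_{L^2}$ and take the maximum over $k$. This yields $\|z\|_Y+\tn{\nabla\pi}\le C\Lambda\tn h$ for the linear problem.

By \eqref{emb} and $\|(z\cdot\nabla)\tilde z\|_{L^2}\le\|z\|_{L^3}\|\nabla\tilde z\|_{L^6}$, we have
\[
\tn{(z\cdot\nabla)\tilde z}\le C\|z\|_Y\|\tilde z\|_Y .
\]
The contraction principle therefore solves \eqref{half} in a ball of radius $C\Lambda\delta$, provided $\Lambda^2\delta$ is small. The same product estimate, with \eqref{sp} and \eqref{resid}, gives the bound for $\FF_b^-$.

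Finally, let $h_n\rightharpoonup h$. A subsequence of $(z_n,\nabla\pi_n)$ converges weakly, and $z_n$ converges strongly in $L^2_{\rm loc}$ by the Aubin-Lions lemma. The limit solves \eqref{half} and lies in the same ball, so it is $(z,\nabla\pi)$. Every term in \eqref{resid} passes to the limit. \hfill\qed

\subsection{Proof of Lemma \ref{ws}}

Test the equation of $w$ with $y$, and the equation of $y$ with $w$ and with $y$. The pressure of $y$ contributes nothing, since it is constant near $\Gamma_L$ and $w$ has zero flux. Let $e:=w-y$. Since $y$ vanishes on the wall and near $\Gamma_L$, integration by parts gives
\[
\big(((w+W)\cdot\nabla)w,y\big)+\big(((y+W)\cdot\nabla)y,w\big)=-\big((e\cdot\nabla)y,e\big),
\]
with no boundary term. Combining these identities with \eqref{ei}, we get
\[
\frac12\|e(t)\|_{L^2}^2+\nu\int_0^t\|\nabla e\|_{L^2}^2\le\beta-\int_0^t\big((e\cdot\nabla)(W+y),e\big)-\int_0^t(g',e).
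\]
Moreover,
\[
\big|\big((e\cdot\nabla)y,e\big)\big|\le C\|y\|_{H^2}\|e\|_{L^2}^{3/2}\|\nabla e\|_{L^2}^{1/2}\le\frac\nu2\|\nabla e\|^2_{L^2}+C\|y\|_{H^2}^{4/3}\|e\|^2_{L^2}.
\]
The same bound, with $w$ in place of $e$, justifies the use of $y$ as a test function. Since $4/3<3/2$, Gronwall's lemma applies. \hfill\qed

\subsection{Proof of Proposition \ref{front}}

We first introduce Hopf's extension. Let $d$ be the distance to $\partial\Omega$. For small $\kappa>0$, let $\omega$ be a smooth function with values in $[0,1]$ such that $\omega=1$ near $0$, $\omega=0$ on $[\kappa,\infty)$, and $|\omega'(s)|\le\kappa/s$. The field $H:=\nabla\times(\omega(d)\Psi)$ satisfies $|H|\le C\kappa/d$. By Hardy's inequality in each cell, we can fix $\kappa$ so that
\begin{equation}\label{hopf}
\int_\Omega\rho\,|H||v||\nabla v|\le\frac\nu8\int_\Omega\rho|\nabla v|^2
\end{equation}
for all weights \eqref{rho} and all $v$ vanishing on $\partial\Omega$. The field $Z:=W-H$ is solenoidal and bounded with all its derivatives. It vanishes near $\partial\Omega$ and has zero flux.

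\medskip\noindent
\textit{Step 1: The energy flux.}
We treat two cases together:
\begin{itemize}
\item $v:=w+Z$, and $\sigma_i:=1$ for all $i$;
\item $v:=w$, with $\sigma_i:=1$ if $i\le3$ or $|i-b|\le1$, and $\sigma_i:=0$ otherwise.
\end{itemize}
The number $M:=\sup_{t\le T}\sup_j\|v(t)\|^2_{L^2(\Omega_j)}$ is finite, because $w\in L^\infty(0,T;L^2)$. Fix $t\le T$ and restrict all time integrals to $(0,t)$. Lemma \ref{cell} still applies, after the forces are cut off at time $t$. Put $d_{jk}:=\|\nabla v\|^2_{2,2;jk}$.

In each cell we have $\|v\|_{L^{18/7}}\le C\|v\|_{L^2}^{2/3}\|\nabla v\|_{L^2}^{1/3}$, and likewise for $w$. With the H\"older and Poincar\'e inequalities this gives
\begin{gather}
\|g^{(1)}\|_{\frac32,\frac98;il}\le C(1+M)^{1/3}(d_{il}+\sigma_i)^{2/3},\quad
\|g^{(2)}\|_{2,2;il}\le C(d_{il}+\sigma_i)^{1/2},\quad
\|g^{(3)}\|_{\frac32,2;il}\le C\sigma_i,\label{gs}\\
\|v\|_{3,\frac94;jk}\le CM^{1/6}d_{jk}^{1/3},\qquad
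\|v\|_{2,2;jk}\le Cd_{jk}^{1/2},\qquad
\|v\|_{3,2;jk}\le M^{1/2},\label{vs}\\
\|v\|^3_{3,3;jk}\le CM^{1/2}d_{jk}.\notag
\end{gather}
By Lemma \ref{cell} and \eqref{sp}, the bounds \eqref{gs} control $(p^{(1)})^\natural$ in $L^{3/2}L^{9/5}$, $(p^{(2)})^\natural$ in $L^2L^2$, and $(p^{(3)})^\natural$ in $L^{3/2}L^2$. These three norms are dual to the three norms in \eqref{vs}. Young's inequality then gives, for $j\ge1$,
\[
\int_{\Omega_j\times I_k}\big(|p^\natural||v|+|v|^3+|v|^2\big)\le C(1+M^{1/2})\sum_{i}\sum_{l\le k}e^{-\mu_0(|j-i|+k-l)}(d_{il}+\sigma_i).
\]

Let $\rho=\rho_{\mu,j_0}$ with $\mu\le\mu_0/2$, and let $\gamma\ne0$ satisfy $\gamma\ge-\mu_0/2$. Define
\[
\phi(x,s):=e^{-\gamma s}\rho(x),\qquad\mathcal D:=\int_0^t\!\!\int_\Omega\phi|\nabla v|^2,\qquad\tau:=\max\{1,e^{-\gamma t}\}.
\]
Multiply the last estimate by $e^{-\gamma k}\rho(j)$ and sum over $j$ and $k$. Half of the decay of the kernel suffices to move the weight from $(j,k)$ to $(i,l)$. Since $|\nabla\phi|+|\Delta\phi|\le C\mu\phi$, and both derivatives vanish in $\Omega_0$, we obtain
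\begin{equation}\label{flux}
\int_0^t\!\!\int_\Omega\big(|\nabla\phi|+|\Delta\phi|\big)\big(|p^\natural||v|+|v|^3+|v|^2\big)\le C\mu(1+M^{1/2})\Big(\mathcal D+\tau\sum_i\sigma_i\rho(i)\Big).
\end{equation}
The constant depends on $\gamma$, but not on $\mu$, $j_0$ or $M$.

\medskip\noindent
\textit{Step 2: Uniformly local bounds.}
Take $v=w+Z$. It solves \eqref{pert} with the same pressure, with $H$ in place of $W$, and with force $\tilde f+F$, where
\[
\tilde f:=f-\partial_tH+\nu\Delta H-(H\cdot\nabla)H+G\nabla\xi,\qquad\sup_{j,k}\|\tilde f\|_{2,2;jk}\le C .
\]
It also satisfies the corresponding inequality \eqref{lei}. To see this, add to \eqref{lei} the equation tested with the smooth field $\phi Z$.

Use the weight of Step 1 with $\gamma=-\lambda$, so that $\tau=e^{\lambda t}$. Fix $\lambda\in(0,\mu_0/2]$ so small that, by Poincar\'e's inequality, the term with $\partial_t\phi$ is at most $\nu\mathcal D/8$. Integration by parts gives
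\[
-\int_\Omega\phi\,(v\cdot\nabla)H\cdot v=\int_\Omega\phi\,(v\cdot\nabla)v\cdot H+\int_\Omega(v\cdot\nabla\phi)(v\cdot H).
\]
By \eqref{hopf}, the first term on the right contributes at most $\nu\mathcal D/8$. The second is covered by \eqref{flux}.

Since $\sum_i\rho(i)\le C/\mu$, the initial term is at most $C/\mu$, and the work of $\tilde f$ is at most $\nu\mathcal D/8+C\tau/\mu$. The work of $F$ is at most $CM^{1/2}\tau$. Altogether,
\[
\frac\tau2\int_\Omega\rho|v(t)|^2+\frac\nu2\mathcal D\le C\mu(1+M^{1/2})\Big(\mathcal D+\frac\tau\mu\Big)+C\tau\Big(\frac1\mu+M^{1/2}\Big).
\]
Choose $\mu=c(1+M^{1/2})^{-1}$, with $c$ so small that $\mathcal D$ is absorbed. Then
\[
\int_\Omega\rho|v(t)|^2+\tau^{-1}\mathcal D\le C(1+M^{1/2}).
\]
We have $\rho\ge c$ on $\Omega_{j_0}$, and $j_0$ and $t$ are arbitrary. Hence $M\le C(1+M^{1/2})$, that is, $M\le C$. Taking $t=k+1$ also gives $d_{j_0k}\le C$. As $Z$ and $\nabla Z$ are bounded, the left-hand side of \eqref{decay} is at most $C$.

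\medskip\noindent
\textit{Step 3: Decay.}
Take $v=w$, for which now $M\le C$. In $\CC$ we have $|(w\cdot\nabla)W\cdot w|\le\frac12\|\nabla U\|_\infty|w|^2$. Thus, in $\CC$, this term and the term with $\partial_t\phi$ together contribute at most
\[
\frac{\|\nabla U\|_\infty-\gamma}2\int_0^t\!\!\int_\CC\phi|w|^2
\]
to the right-hand side of \eqref{lei}.

If \eqref{S} fails, take $\gamma=\gamma_*$, so that this quantity is nonpositive. If \eqref{S} holds, take $\gamma<0$ close to $0$. Poincar\'e's inequality on cross-sections then bounds it by $\nu'\mathcal D$ with some $\nu'<\nu$.

By Step 2, the same two terms in $\Omega\setminus\CC$, the initial term and the work of $f_0+F$ are all at most $C\tau(\rho(0)+\rho(b))$. Now fix $\mu$ small, depending only on the data, and use \eqref{flux}. We find
\[
e^{-\gamma t}\int_\Omega\rho|w(t)|^2+\mathcal D\le C\tau\big(\rho(0)+\rho(b)\big)\le C\tau\big(e^{-\mu j_0}+e^{-\mu|j_0-b|}\big).
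\]
Since $e^{\gamma t}\tau\le\Lambda$, this proves \eqref{decay}. \hfill\qed

\subsection{Proof of Proposition \ref{reg}}

\textit{Step 1: Boundedness.}
Let $|j-a|\le10$. By \eqref{decay}, we have $\|\nabla w\|_{2,2;jk}\le C\eta$ and $\|w\|^3_{3,3;jk}\le C\eta^2$. Apply Lemma \ref{cell} to the three terms of \eqref{dec}, using \eqref{gs} with $v=w$. Since $d_{il}\le C$ and $\mu\le\mu_0/2$,
\begin{equation}\label{low}
\big\|[w,p]\big\|_{\frac32,\frac98;jk}\le C\sum_i\sum_{l\le k}e^{-\mu_0(|j-i|+k-l)}\big(d_{il}^{1/2}+\sigma_i\big)\le C\eta .
\end{equation}
Normalize $p$ to have zero mean on $D:=\Theta\times(a-9,a+10)$. Then $\|p\|_{L^{3/2}(I_k;L^{9/5}(D))}\le C\eta$.

In $D$ the forces and $w_0$ vanish. Extend $w$ and $p$ by zero to $-1<t<0$. For any point $x^0$ with $a-8\le x_3^0\le a+9$, the pair
\[
u=W+w,\qquad P=p-G(t)(x_3-x_3^0)
\]
is then a suitable weak solution of the unforced equations in $D\times(-1,T)$, up to the wall. On the cylinders $Q_r$ centred at $x^0$,
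\[
r^{-2}\int_{Q_r}\big(|u|^3+|P|^{3/2}\big)\le C\big(r^3+r^{-2}\eta^{3/2}\big).
\]
Fix first $r$ and then $\eta_0$ so that the right-hand side is at most $\eps_0$. By (C), $|w|\le C$ in $\Theta\times(a-8,a+9)\times(0,T)$.

\medskip\noindent
\textit{Step 2: Higher integrability.}
Let $\chi:=\chi^+_{a-6}\,\chi^-_{a+6}$. The field $S_\chi w$ is supported in $a-7\le x_3\le a+8$, and it equals $w$ for $a-4<x_3<a+5$. It solves \eqref{stokes} with the force $E_\chi(w,p)-\chi N(w)$.

This force has norm at most $C\eta$ in $L^{3/2}(I_k;L^{9/5})$. For $\chi N(w)$, this holds because $w$ is bounded and $\nabla w$ is small in $L^2$. For $p^\natural$ and $K(\chi'\partial_tw_3)$, it follows from \eqref{low} and the embedding $W^{1,9/8}\subset L^{9/5}$. The other terms, including $\Delta K(\chi'w_3)$, are controlled in $L^2$ by $\nabla w$. Lemma \ref{cell} now gives the stated bound for $[w,p]$.

Since $W^{1,9/5}\subset L^2$, the same reasoning yields $\tn{E_{\chi_a^\pm}(w,p)}\le C\eta$. Finally, $S_a^\pm w$ is bounded in $\Sigma_a$, and there its gradient is controlled in $L^2$ by that of $w$. The remaining terms of \eqref{resid} are therefore also at most $C\eta$. \hfill\qed

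\subsection{Proof of Theorem \ref{main}}

Put
\[
a:=\lfloor L/2\rfloor,\qquad b:=\lfloor L\rfloor-4,\qquad\delta:=e^{-\mu L/8}.
\]
Let $C_1$ be a common bound for the constants in Lemma \ref{right} and Proposition \ref{reg}. If $L\ge C(1+\gamma_*T)$ with $C$ large, then $m\ge L/3\ge20$ and $\eta\le\Lambda e^{-\mu L/6}$, and
\begin{equation}\label{par}
\Lambda^2\delta\le c_0,\qquad C_1\Lambda\delta\le e^{-\mu L/16},\qquad\eta\le\eta_0,\qquad C_1\eta\le\delta .
\end{equation}
This is the only condition imposed on $L$. Recall that $\gamma_*=0$ under \eqref{S}.

We look for a force $h$ supported in $\Sigma_a$ with the following property. Let $(z,\pi)$ solve \eqref{half}, and put $F:=\FF_b^-(z,\pi)$. Then some suitable solution $(w,p)$ with force $f_0+F$ should satisfy $h=\FF_a^+(w,p)$. We then show that $w$ and $z$ agree between the two slabs.

\medskip\noindent
\textit{Step 1: The regularized problem.}
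For $\eps>0$ let $J_\eps:=(1+\eps\mathcal A)^{-1}$. Given $F$ supported in $\Sigma_b$ with $\tn F\le1$, consider \eqref{pert} in $\Omega$ with force $f_0+F$ and datum $w_0$, but with $(w\cdot\nabla)w$ replaced by $(J_\eps w\cdot\nabla)w$. Since $\|J_\eps w\|_{L^\infty}\le C_\eps\|w\|_{L^2}$, this problem has a unique weak solution (compare \cite[Chapter V]{So}). By (A) it belongs to $W^{1,3/2}(0,T;L^2)\cap L^{3/2}(0,T;H^2)$. It therefore satisfies \eqref{lei} with equality, with $J_\eps w+W$ as the transporting field.

In this step, bounds may depend on $T$, but not on $\eps$ or $F$. Gronwall's lemma bounds $w$ in $L^\infty(0,T;L^2)\cap L^2(0,T;V)$. As $J_\eps$ is a contraction in both $L^2$ and $V$, the term $(J_\eps w\cdot\nabla)w$ is bounded in $L^{3/2}(0,T;L^{9/8})$. By (A) and the analogue of \eqref{dec}, $[w,p]$ is bounded in $L^{3/2}(0,T;L^{9/8}_{\rm loc}(\overline\Omega))$. Normalizing $p$ to have zero mean on $\Omega_0$, we find that it is bounded in $L^{3/2}(0,T;L^{9/5}_{\rm loc}(\overline\Omega))$.

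Let $F_n\rightharpoonup F$ in $L^{3/2}(0,T;L^2)$, and let either $\eps_n=\eps>0$ or $\eps_n\to0$. Along a subsequence, the solutions $(w_n,p_n)$ converge weakly in the above spaces to some $(w,p)$. By the Aubin-Lions lemma and the bound in $L^{10/3}(\Omega\times(0,T))$, we also have $w_n\to w$ in $L^3_{\rm loc}(\overline\Omega\times[0,T])$.

If $\eps_n=\eps$, the limit is the regularized solution corresponding to $F$. If $\eps_n\to0$, then $\|J_{\eps_n}w_n-w_n\|_{L^2}\le\eps_n^{1/2}\|\nabla w_n\|_{L^2}$, so that $J_{\eps_n}w_n\to w$ in $L^3_{\rm loc}$ as well. Every term on the right-hand side of the local energy equality then converges. Hence $(w,p)$ is a suitable solution with force $f_0+F$. In both cases
\begin{equation}\label{conv}
\FF_a^+(w_n,p_n)\rightharpoonup\FF_a^+(w,p)\quad\text{in }L^{3/2}(0,T;L^{9/8}(\Sigma_a)).
\end{equation}

\medskip\noindent
\textit{Step 2: The fixed point.}
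Let
\[
\mathfrak B:=\big\{h\in L^{3/2}(0,T;L^2(\Sigma_a))^3:\ \tn h\le\delta\big\}.
\]
Extension by zero embeds $L^{3/2}(0,T;L^{9/8}(\Sigma_a))^3$ compactly in the Hilbert space $\mathfrak X:=H^{-3}(\R^4)^3$. Thus $\mathfrak B$ is a compact convex subset of $\mathfrak X$. On $\mathfrak B$, convergence in $\mathfrak X$ is equivalent to weak convergence in $L^{3/2}(0,T;L^2)$. Let $\Pi:\mathfrak X\to\mathfrak B$ be the nearest-point projection, which is continuous.

For $h\in\mathfrak B$, let $(z,\pi)$ be given by Lemma \ref{right}, and put $F[h]:=\FF_b^-(z,\pi)$. By \eqref{par}, $\tn{F[h]}\le e^{-\mu L/16}\le1$. Let $(w^\eps,p^\eps)$ be the regularized solution corresponding to $F[h]$, and define
\[
\mathcal T_\eps h:=\Pi\,\FF_a^+(w^\eps,p^\eps).
\]
By Lemma \ref{right} and \eqref{conv}, the map $\mathcal T_\eps:\mathfrak B\to\mathfrak B$ is continuous. By Schauder's theorem it has a fixed point $h_\eps$.

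Let $\eps\to0$ along a sequence for which $h_\eps\to h$ in $\mathfrak B$. Then $F[h_\eps]\rightharpoonup F:=F[h]$. Step 1 provides a suitable solution $(w,p)$ with force $f_0+F$ such that $h=\Pi\,\FF_a^+(w,p)$.

Proposition \ref{reg} applies to this limit. With \eqref{par} it gives $\tn{\FF_a^+(w,p)}\le C_1\eta\le\delta$. Hence $\FF_a^+(w,p)\in\mathfrak B$, and the projection is inactive:
\begin{equation}\label{fix}
h=\FF_a^+(w,p),\qquad F=\FF_b^-(z,\pi).
\end{equation}

\medskip\noindent
\textit{Step 3: The two solutions agree on the overlap.}
Extend $\tilde w:=S_a^+w$ and $y:=S_b^-z$ by zero to $\Theta\times\R$. Both vanish at $t=0$. By \eqref{resid} and \eqref{fix}, they solve \eqref{pert} with the forces
\[
\chi_a^+(f_0+F)+h=F+h\qquad\text{and}\qquad\chi_b^-h+F=h+F,
\]
respectively. So they solve the same problem. The field $y$ has the regularity required in Lemma \ref{ws}.

We check the energy inequality for $\tilde w$. Let $\phi:=\chi^+_{a+3}$. For $x_3>a+2$ we have $\tilde w=w$, and the two pressures differ by a function of time. Hence \eqref{lei} with the weight $\phi$ is a local energy inequality for $\tilde w$. For $x_3<a+5$, Proposition \ref{reg} shows that $\tilde w$ is bounded and that every term of its equation lies in $L^{3/2}L^{9/5}$. We may therefore multiply that equation by $(1-\phi)\tilde w$, which gives a local energy equality. When we add the two relations, all terms containing derivatives of $\phi$ cancel. The result is \eqref{ei} for $\tilde w$, with $\beta=0$.

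Lemma \ref{ws} now gives $\tilde w=y$. In particular,
\[
w=z\quad\text{and}\quad\nabla p=\nabla\pi\qquad\text{in }\Theta\times(a+2,b-1)\times(0,T).
\]

\medskip\noindent
\textit{Step 4: Gluing.}
Define $w_L:=w$ in $\Omega^{b-1}$ and $w_L:=z$ in $\Theta\times(a+2,L)$. The force $F$ vanishes in the first set, while $h$ and $f_0$ vanish in the second.

Any $\varphi\in V_L$ splits as $\varphi=S^-_{a+3}\varphi+S^+_{a+3}\varphi$. The first summand belongs to $V$ and vanishes for $x_3\ge a+5$. The second belongs to $V_\RR$ and vanishes for $x_3\le a+2$. Testing the equation of $w$ with the first and that of $z$ with the second, we obtain \eqref{weak} for $w_L$.

To obtain \eqref{energy}, add \eqref{lei} with the weight $\chi^-_{a+3}$ to the equation of $z$ multiplied by $\chi^+_{a+3}z$. The terms containing derivatives of the weights cancel. On $\Gamma_L$, the do-nothing condition leaves only $\frac12\int_{\Gamma_L}(U+z_3)|z|^2$, which is integrable in time by \eqref{emb}.

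Thus $W+w_L$ is a Leray-Hopf solution. Property (i) follows from Proposition \ref{front} and \eqref{emb}. Properties (ii) and (iii) follow from Lemma \ref{right} and \eqref{par}, with $c=\mu/16$.

\medskip\noindent
\textit{Step 5: Global existence.}
Under \eqref{S}, neither the condition on $L$ nor the bounds in (i) and (ii) depend on $T$. Fix $L$ and let $T\to\infty$. By \eqref{weak} and (i), the time derivatives are bounded in $L^{4/3}_{\rm loc}([0,\infty);V_L')$. A diagonal subsequence therefore converges weakly in the energy class, and strongly in $L^2$, on bounded time intervals. By (ii) and \eqref{emb}, its traces converge in $L^3(\Gamma_L\times(0,t))$ for every $t$. The limit satisfies \eqref{weak}, \eqref{energy}, (i) and (ii) on $(0,\infty)$. \hfill\qed

\subsection{Proof of Theorem \ref{acc}}

The strong solution $w_\infty$, with its pressure $p_\infty$, is a suitable solution with $F=0$. In Propositions \ref{front} and \ref{reg} we may therefore take $b$ arbitrarily large. Let $a:=\lfloor L/2\rfloor$ and $y:=S_a^-w_\infty$.

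The field $y$ vanishes for $x_3\ge a+2$, and so does its pressure gradient. It solves \eqref{pert} with the force $f_0+g'$, where $g':=\FF_a^-(w_\infty,p_\infty)$, and $y(0)=w_0$. Its norm in $L^{3/2}(0,T;H^2)$ is bounded independently of $L$. For $L\ge C_*$, Proposition \ref{reg} gives
\[
\|g'\|_{L^1(0,T;L^2)}\le C_*e^{-cL}.
\]
Summing \eqref{decay} over $j\ge a-1$, we also find
\[
\sup_t\|w_\infty-y\|^2_{L^2(\Omega)}+\int_0^T\|\nabla(w_\infty-y)\|^2_{L^2(\Omega)}\le C_*e^{-cL}.
\]

In case (b), inequality \eqref{ei} holds with $\beta=0$. In case (a), it follows from \eqref{energy} with
\[
\beta=\frac12\int_0^T\!\!\int_{\Gamma_L}\big(|U|+|w|\big)|w|^2\le C_*e^{-cL},
\]
by Theorem \ref{main}(ii), \eqref{emb} and the trace inequality. In both cases, Lemma \ref{ws} with $D=\Omega^L$ bounds the squared energy norm of $w-y$ by $C_*e^{-cL}$. The triangle inequality gives \eqref{err}. \hfill\qed

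\end{document}
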